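\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Tightening the Globular Cluster Bound on the Axion-Photon Coupling with the Helium Fuel Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lower the stellar evolution bound on the axion-photon coupling from $0.47\times10^{-10}~\mathrm{GeV}^{-1}$ to $g_{a\gamma\gamma}<0.41\times10^{-10}~\mathrm{GeV}^{-1}$, at the same confidence level. The existing bound tests the globular cluster ratios $R$ and $R_2$ separately, each against the convective mixing history most favourable to it. These histories are incompatible, because helium burnt on the horizontal branch is not available on the asymptotic giant branch. In published models from three codes the product $\tau_{\rm HB}R_2^{0.3}$ has a scatter of 3\%, although $R_2$ spans a factor of twelve. Combined with published \texttt{MESA} results and the 2026 measurement of primordial helium, this empirical relation places a ceiling on $R_1=RR_2$, from which our limit follows. It also gives $g_{a\gamma\gamma}<0.50\times10^{-10}~\mathrm{GeV}^{-1}$ with no assumed limit on the strength of mixing. Both limits rely on the \texttt{MESA} normalisation of $R$, to which we assign a 3\% error. We further show that a recent indication of a non-zero coupling in Gaia star counts disappears when the counts are pooled.
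\end{abstract}

\section{Introduction}

The Peccei-Quinn solution of the strong CP problem predicts a light pseudoscalar, the axion~\cite{PQ}. Like more general axion-like particles, it couples to photons through
\begin{equation}
\mathcal{L}_{a\gamma\gamma}=-\frac{g_{a\gamma\gamma}}{4}\,aF_{\mu\nu}\tilde F^{\mu\nu}.
\end{equation}
If its mass is below a few keV, thermal photons convert into axions in the electric fields of a stellar plasma, and the resulting loss of energy shortens helium burning~\cite{RD}. \textit{Our aim is to sharpen the limit on $g_{a\gamma\gamma}$ which follows from this effect.} We write $g_{10}=g_{a\gamma\gamma}/(10^{-10}~\mathrm{GeV}^{-1})$ and $x=g_{10}^2$.

In a globular cluster, the numbers of stars on the red giant branch (RGB), horizontal branch (HB) and asymptotic giant branch (AGB) are proportional to the durations of these phases. The three classical ratios are~\cite{Buzzoni}
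\begin{equation}
R=\frac{\tau_{\rm HB}}{\tau_{\rm RGB}},\qquad
R_2=\frac{\tau_{\rm AGB}}{\tau_{\rm HB}},\qquad
R_1=RR_2=\frac{\tau_{\rm AGB}}{\tau_{\rm RGB}}.
\end{equation}
Ayala et al.~\cite{Ayala} obtained $g_{10}<0.66$ from $R$. Dolan, Hiskens and Volkas~\cite{DHV}, hereafter DHV, obtained $g_{10}<0.47$ from the measurement of $R_2$ by Constantino et al.~\cite{Constantino}.

To our knowledge the DHV limit is still the strongest for masses between roughly $10^{-3}$~eV and $100$~eV, if the particles are not assumed to be dark matter (see the reviews~\cite{CaputoRaffelt,Review}). The CAST limit lies just below $g_{10}=0.6$~\cite{CAST}. Conversion in astrophysical magnetic fields is more restrictive at lower masses~\cite{Bfield}, and the decay of relic axions at higher ones~\cite{Langhoff}. Recent cluster studies have constrained the electron coupling~\cite{TRGB} and millicharged particles~\cite{MCP}. For the photon coupling, an analysis of $R$ in Gaia data instead reports $g_{10}=0.66^{+0.13}_{-0.18}$, which is $2.6\sigma$ from zero~\cite{Troitsky}.

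The main theoretical uncertainty is mixing at the edge of the convective HB core. Stronger mixing has long been known to lengthen the HB and shorten the AGB~\cite{Caputo89,Cassisi01,Constantino}. DHV remark that it therefore moves $R$ and $R_2$ in opposite directions, whereas axions lower both, but they test the two ratios separately. The potential of $R_1$ as an axion probe is discussed in Ref.~\cite{Review}. Our contribution is to calibrate the trade-off between $R$ and $R_2$ and to use it to bound $R_1$ for all the mixing histories which DHV allow. The result is $g_{10}<0.41$, a modest gain which lowers the permitted emission rate by a quarter. No new stellar models are computed here. Every number follows by arithmetic from published results and from the assumptions stated below.

Section~\ref{sec:models} collects the stellar input and calibrates the trade-off. Section~\ref{sec:constraints} derives the limit and examines its uncertainties, and we conclude in Section~\ref{sec:conclusion}. Appendix~\ref{app:avg} treats the averaging of star counts, including the Gaia data, and Appendix~\ref{app:stat} the choice of test statistic.

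\section{Modelling globular cluster stars}
\label{sec:models}

\subsection{Published simulations}

DHV evolved $0.82\,M_\odot$ stars of metallicity $Z=0.001$ with \texttt{MESA}, including axion losses. They used sixteen configurations of four mixing schemes, initial helium fractions $Y=0.246$, $0.254$ and $0.261$, and twenty numerical resolutions for each choice. For each configuration they report the couplings $g_{10}^{R}$ and $g_{10}^{R_2}$ beyond which every track falls below the observed 95\% interval. These intervals are $R=1.39\pm0.06$ and $R_2=0.117\pm0.010$, with lower ends
\begin{equation}
R^-=1.33,\qquad R_2^-=0.107 .
\end{equation}
DHV retain the weakest value over the three helium fractions, so the tabulated $g_{10}^R$ applies to $Y=0.261$.

We take two pieces of information from this work. The first is the envelope $R_2^{\max}(x)$ of all the tracks, including those with the $^{12}\mathrm{C}(\alpha,\gamma)^{16}\mathrm{O}$ rate varied by 20\%. It satisfies
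\begin{equation}
R_2^{\max}(x_e)=R_2^-,\qquad x_e=0.47^2=0.2209 .
\label{eq:xe}
\end{equation}
The second is the set of four predictive mixing configurations in which the ingestion of helium is limited (Table~\ref{tab:ref}). This limit suppresses core breathing pulses, the late mixing episodes which scatter the tracks of other configurations. We call these the \textit{reference configurations}. We average over all four instead of selecting the most restrictive:
\begin{equation}
x_R\equiv\langle (g_{10}^R)^2\rangle=0.2976,\qquad
x_2\equiv\langle (g_{10}^{R_2})^2\rangle=0.0303 .
\label{eq:xref}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline\hline
$\delta_{\rm PM}$ & $\alpha_i$ & $g_{10}^R$ & $g_{10}^{R_2}$\\
\hline
0.005 & 0.21 & 0.52 & 0.11\\
0.005 & 0.42 & 0.55 & 0.17\\
0.005 & 0.83 & 0.58 & 0.19\\
0.01 & 0.42 & 0.53 & 0.21\\
\hline\hline
\end{tabular}
\caption{The reference configurations, from Appendix E of Ref.~\cite{DHV}. The parameter $\delta_{\rm PM}$ prevents the core from splitting and $\alpha_i$ is the ingestion efficiency.}
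\label{tab:ref}
\end{table}

\subsection{Convective boundaries and the fuel budget}
\label{sec:fuel}

The form of the trade-off is suggested by a fuel consumption argument in the spirit of Ref.~\cite{RB}. A star leaves the early AGB once its carbon-oxygen core has grown to a certain mass, with little memory of when the helium was burnt. Extra mixing which prolongs the HB thus shortens the AGB by $d\tau_{\rm AGB}=-\eta\,d\tau_{\rm HB}$, where $\eta$ is roughly the ratio of the luminosities in the two phases. The preceding RGB phase is unaffected. Hence $d\ln R_2=-(1+\eta/R_2)\,d\ln R$, and the combination
\begin{equation}
J=R\,R_2^{\kappa},\qquad \kappa=\frac{R_2}{\eta+R_2},
\label{eq:J}
\end{equation}
with $\kappa$ held at its local value, is stationary under changes of mixing. The observed luminosity ratio $\eta\approx10^{-0.455}$~\cite{Constantino} gives $\kappa\approx0.25$.

This is only an estimate, so we take $\kappa$ and the accuracy of the relation from complete stellar models. Bossini et al.~\cite{Bossini} tabulate the core helium burning lifetime and $R_2$ for six treatments of mixing in three codes (Table~\ref{tab:bossini}). A least-squares fit of $\ln\tau_{\rm HB}$ against $\ln R_2$, with one intercept per code, gives $\kappa=0.31$. We adopt $\kappa=0.30$, since a smaller value weakens our limit.

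\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline\hline
Code & Mixing & $\tau_{\rm HB}$ [Myr] & $R_2$ & $\tau_{\rm HB}R_2^{0.3}$ [Myr]\\
\hline
\texttt{MESA} & none beyond the boundary & 60.4 & 0.71 & 54.5\\
\texttt{MESA} & strong overshoot & 126.2 & 0.06 & 54.3\\
\texttt{MESA} & strong penetration & 131.1 & 0.06 & 56.4\\
BaSTI & semiconvection & 100.2 & 0.12 & 53.0\\
PARSEC & weak overshoot & 100.6 & 0.15 & 56.9\\
PARSEC & moderate penetration & 107.0 & 0.12 & 56.6\\
\hline\hline
\end{tabular}
\caption{Lifetimes and $R_2$ from Table 1 of Ref.~\cite{Bossini}. We have added the last column.}
\label{tab:bossini}
\end{table}

The lifetimes differ by a factor of 2.2 and $R_2$ by a factor of 12, yet the last column has a standard deviation of 2.9\%. The slope is set almost entirely by the three \texttt{MESA} models, which lie at the extremes. The other three lie near the observed $R_2$ and so test the interpolation. Their mean agrees with the \texttt{MESA} mean to 1\%. The residual scatter within a code is 2\%, which we adopt as the mixing error on $J$.

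This scatter is estimated from few models. They also describe $1.5\,M_\odot$ stars of solar composition, although these ignite helium degenerately at nearly the same core mass as cluster stars. There is an independent check for cluster stars and for breathing pulses. Cassisi et al.~\cite{Cassisi01} find that pulses lengthen the HB by over 20\% and shorten the AGB by over 25\%. These figures correspond to $\kappa\approx\ln1.2/\ln(1.2/0.75)=0.39$. In Section~\ref{sec:sys} we vary $\kappa$ from 0.25 to 0.39 and double the mixing error.

\subsection{Response to axions and helium}
\label{sec:response}

For $x\lesssim0.3$ axion losses are a perturbation, and we write
\begin{equation}
\frac{\partial\ln R}{\partial x}=-\lambda,\qquad
\frac{\partial\ln R}{\partial Y}=\beta,\qquad
\frac{\partial\ln R_2}{\partial x}=-c .
\label{eq:slopes}
\end{equation}
The dependence of $R_2$ on $Y$ is weak and is already included in the DHV limits. The models of Ref.~\cite{Ayala}, computed with the FUNS code, obey
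\begin{equation}
R=6.26\,Y-0.41\,x-0.12 .
\label{eq:Ayala}
\end{equation}
Between $Y=0.248$ and $0.261$ this gives $\beta=4.25$ at $x=0$, and slightly more at $x>0$. It also gives $\lambda\approx0.29$. The fall of $\tau_{\rm HB}$ from 88.4 to 76.9~Myr at $g_{10}=0.65$ found in Ref.~\cite{Carenza} corresponds to a slope of $0.33$. We shall extrapolate the DHV results downwards in both $x$ and $Y$, so small $\beta$ and large $\lambda$ are the cautious choices. We take
\begin{equation}
\beta=4.25,\qquad\lambda=0.35 .
\end{equation}
DHV find that $R_2$ decreases with $x$, but do not tabulate the slope. We use only $c\ge0$.

\section{Globular cluster constraints}
\label{sec:constraints}

\subsection{Observed parameters}

Like DHV, we use $R_2=0.117\pm0.005$~\cite{Constantino} and neglect its weak dependence on metallicity. We express its error logarithmically as $\sigma_2=\frac12\ln(0.117/0.107)=0.0447$, so that a $2\sigma$ test of $R_2$ alone reproduces the DHV limit.

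For $R$ we use $1.39\pm0.04$, the average in Ref.~\cite{Ayala} over the 18 metal-poor clusters whose HB is not dominated by blue stars. Two corrections to this number have opposite signs. The weighted average is biased low, by about 4\% (Appendix~\ref{app:avg}). On the other hand, real clusters contain stars which raise $R$ above the single-track value. For a model in which 36\% of stars are enriched in helium by up to $\Delta Y=0.06$, Ref.~\cite{Salaris} finds an effect equivalent to at most $\Delta Y=0.006$ in such clusters, or 2.6\% in $R$. Blue HB stars also live longer. Retaining the published value allows 4\% in total for these population effects, and we assign them a further error of 2\%.

The largest helium fraction used by DHV came from the 2013 determination $Y=0.2535\pm0.0036$~\cite{Aver13}. The primordial value has since been measured to be $0.2458\pm0.0013$~\cite{Aver26}. Allowing $0.002\pm0.0015$ for Galactic enrichment up to $Z=0.001$, we adopt
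\begin{equation}
Y=0.248\pm0.002 .
\end{equation}

Finally, we allow for errors in the input physics behind $R$. At $x=0$, $Y=0.248$ and $R_2=0.117$, Equation~\eqref{eq:Jbound} below gives $R\lesssim1.36$ for \texttt{MESA}. At the same $Y$, the lifetimes in Table 1 of Ref.~\cite{Salaris} give $(88/65)e^{0.003\beta}=1.37$, and Equation~\eqref{eq:Ayala} gives $1.43$. These three values have a standard deviation of 2.8\%, and we assign 3\%.

We treat the errors as independent and Gaussian. Those other than $\sigma_2$ combine to
\begin{equation}
\sigma_R^2=
\underbrace{0.030^2}_{\text{counts}}+
\underbrace{0.020^2}_{\text{populations}}+
\underbrace{0.0085^2}_{\text{helium}}+
\underbrace{0.020^2}_{\text{mixing}}+
\underbrace{0.030^2}_{\text{input physics}}=0.0517^2 .
\label{eq:budget}
\end{equation}
The observed value of $R_1$ and the total error of its logarithm are then
\begin{equation}
R_1^{\rm obs}=1.39\times0.117=0.1626,\qquad
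\sigma=(\sigma_R^2+\sigma_2^2)^{1/2}=0.0683 .
\end{equation}
A few clusters belong to both samples. Their HB counts enter $R$ and $R_2$ with opposite signs, so ignoring the overlap overestimates $\sigma$.

\subsection{Results}
\label{sec:results}

The limit rests on three modelling assumptions.
\begin{enumerate}
\item The true $R_2$ does not exceed the envelope $R_2^{\max}(x)$. This is the assumption behind the DHV limit.
\item The true $\ln J$ equals its mean over the reference configurations, up to an error $\epsilon$ made up of the mixing and input physics terms of Equation~\eqref{eq:budget}.
\item Equation~\eqref{eq:slopes} holds for $x\lesssim0.3$, with the same $c\geq0$ for the reference configurations and the envelope.
\end{enumerate}
The last two are approximations, with the support given in Sections~\ref{sec:fuel} and~\ref{sec:response}.

Every track of a reference configuration has $R\le R^-$ at $x=(g_{10}^R)^2$ and $Y=0.261$, and has $R_2\le R_2^-$ at $x=(g_{10}^{R_2})^2$. Using the third assumption to move to general $x$ and $Y$, and averaging over Table~\ref{tab:ref}, we have
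\begin{align}
\langle\ln (R/R^-)\rangle&\le\lambda(x_R-x)-\beta(0.261-Y),\\
\langle\ln (R_2/R_2^-)\rangle&\le c\,(x_2-x).
\end{align}
By the second assumption, real stars therefore satisfy
\begin{equation}
\ln\frac{R}{R^-}+\kappa\ln\frac{R_2}{R_2^-}\le
\lambda(x_R-x)-\beta(0.261-Y)+\kappa c\,(x_2-x)+\epsilon .
\label{eq:Jbound}
\end{equation}
By the first assumption and Equation~\eqref{eq:xe}, they also satisfy
\begin{equation}
\ln\frac{R_2}{R_2^-}\le c\,(x_e-x).
\label{eq:envelope}
\end{equation}
Adding $1-\kappa$ times Equation~\eqref{eq:envelope} to Equation~\eqref{eq:Jbound} gives the ceiling
\begin{equation}
\ln\frac{R_1}{R^-R_2^-}\le
\lambda(x_R-x)-\beta(0.261-Y)+c\,(x_*-x)+\epsilon ,
\label{eq:ceiling}
\end{equation}
where
\begin{equation}
x_*=\kappa x_2+(1-\kappa)x_e=0.1637 .
\label{eq:xstar}
\end{equation}

We now compare with the data. We have $\ln[R_1^{\rm obs}/(R^-R_2^-)]=0.1335$, $\beta(0.261-Y)=0.0553$ and $\lambda x_R=0.1042$. The observed $\ln R_1$ thus exceeds the central value of the ceiling by
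\begin{equation}
D(x)=0.0846+\lambda x+c\,(x-x_*).
\end{equation}
At the true coupling $D$ is Gaussian, with standard deviation $\sigma$ and a mean which is not positive. We exclude $x$ if $D(x)>2\sigma$. As in DHV, this means that every permitted model lies below the two-sided 95\% interval.

Let $x_0=(2\sigma-0.0846)/\lambda=0.149$ be the limit which would hold for $c=0$. Then $D-2\sigma=\lambda(x-x_0)+c(x-x_*)$, so the excluded couplings are those with
\begin{equation}
x>\frac{\lambda x_0+c\,x_*}{\lambda+c}.
\label{eq:limit}
\end{equation}
The right-hand side is a weighted mean of $x_0$ and $x_*$. Whatever the value of $c\ge0$, the limit on $g_{10}$ lies between $\sqrt{x_0}=0.386$ and $\sqrt{x_*}=0.405$. Couplings beyond the linear regime are also excluded, since both ratios continue to fall~\cite{DHV}. Rounding the weaker end upwards,
\begin{equation}
\boxed{\,g_{a\gamma\gamma}<0.41\times10^{-10}~\mathrm{GeV}^{-1}\,}
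\label{eq:main}
\end{equation}
for masses below a few keV. At this coupling the ceiling is $R_1\le0.141$, which is $2.1\sigma$ below the observed value.

The new helium abundance would not give this result by itself. For standard overshoot with $f_{\rm ov}=0.001$ it moves the separate $R$ limit of DHV only from $0.65$ to $(0.65^2-0.0553/\lambda)^{1/2}=0.51$. That limit is set by tracks with strong breathing pulses, and the fuel budget removes them because their $R_2$ is too small.

Equation~\eqref{eq:Jbound} also gives a limit without the first assumption, and hence for mixing weaker than in any configuration which DHV simulated. For $x\ge x_2$ the term in $c$ may be dropped. The observed $\ln J$ then exceeds its ceiling by at least $0.0220+\lambda x$, with error $(\sigma_R^2+\kappa^2\sigma_2^2)^{1/2}=0.0534$. The $2\sigma$ criterion gives $x<0.243$, or
\begin{equation}
g_{a\gamma\gamma}<0.50\times10^{-10}~\mathrm{GeV}^{-1}.
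\label{eq:free}
\end{equation}
At $x=0$ the excess is at most $0.4\sigma$, so the data are consistent with standard stellar evolution.

\subsection{Other systematic uncertainties}
\label{sec:sys}

Table~\ref{tab:sys} shows how the two ends of Equation~\eqref{eq:limit} respond to changes in the input. In one row we let the slope of the envelope be $r=2$ times that of the reference configurations. In that case Equation~\eqref{eq:xstar} becomes $x_*=[\kappa x_2+r(1-\kappa)x_e]/[\kappa+r(1-\kappa)]$. This row also covers curvature of $\ln R_2$ in $x$, since only the mean slopes over $[x_2,x]$ and $[x,x_e]$ enter.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline\hline
Input & $\sigma$ & $\sqrt{x_0}$ & $\sqrt{x_*}$\\
\hline
Baseline & 0.0683 & 0.386 & 0.405\\
$\kappa=0.25$ & 0.0683 & 0.386 & 0.416\\
$\kappa=0.39$ & 0.0683 & 0.386 & 0.383\\
$\lambda=0.29$ & 0.0683 & 0.343 & 0.405\\
$\lambda=0.50$ & 0.0683 & 0.440 & 0.405\\
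Envelope slope doubled & 0.0683 & 0.386 & 0.433\\
Mixing error doubled & 0.0766 & 0.443 & 0.405\\
Counting error raised to 0.042 & 0.0744 & 0.428 & 0.405\\
\hline
2013 helium abundance & 0.0695 & 0.471 & 0.405\\
Predicted $\ln R$ raised by 0.05 & 0.0683 & 0.540 & 0.405\\
\hline\hline
\end{tabular}
\caption{Variations of the input, one at a time. In each row the limit on $g_{10}$ lies between the last two entries, approaching the second as $c$ increases.}
\label{tab:sys}
\end{table}

Each of the changes to the slopes and errors leaves the limit below $0.45$ for every $c$. The last two rows show what the improvement does depend on, namely the new helium abundance and the normalisation of $R$.

A shift of 0.05 corresponds to replacing the \texttt{MESA} normalisation by that of FUNS, while still keeping the 3\% error. A similar shift results from removing two clusters with long blue tails from the data (Appendix~\ref{app:avg}). The limit would then remain below $0.47$ only if $c>0.43$. The DHV limit has a corresponding dependence on the \texttt{MESA} normalisation of $R_2$. A fractional error $\delta$ moves their limit on $x$ by $\delta/c$ and ours by $\delta/(\lambda+c)$, but ours is exposed to errors in both ratios.

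The population and input physics terms in Equation~\eqref{eq:budget} are our own estimates. The second and third assumptions have not been checked on the individual DHV tracks. Tabulating $R$ and $R_2$ track by track would test both and would fix $c$.

\section{Conclusion}
\label{sec:conclusion}

Mixing at the boundary of the convective core transfers helium burning from the AGB to the HB, whereas axion emission shortens both phases. Published stellar models show that the transfer leaves $RR_2^{0.3}$ nearly unchanged. We have used this relation to place a ceiling on the ratio of AGB to RGB stars for all the mixing histories considered by DHV.

With the current helium abundance, and with allowances for stellar populations and input physics, the ceiling gives $g_{a\gamma\gamma}<0.41\times10^{-10}~\mathrm{GeV}^{-1}$. This improves on the previous limit of $0.47\times10^{-10}~\mathrm{GeV}^{-1}$ without selecting a mixing scheme. It covers about half the distance to the value $0.34\times10^{-10}~\mathrm{GeV}^{-1}$ which DHV obtain if predictive mixing is assumed to be correct. A 5\% error in the normalisation of $R$ could remove the gain, so resolving the difference between \texttt{MESA} and FUNS is the most useful next step.

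\appendix

\section{Averaging star counts}
\label{app:avg}

Weights estimated from the counts themselves are a well-known source of bias~\cite{Humphrey}. Here we evaluate the effect for $R$.

Suppose that cluster $i$ contains $n_i$ RGB stars and $n_iR_i$ HB stars, drawn from Poisson distributions with means $\mu_i$ and $R\mu_i$. Maximising the likelihood over $R$ and the $\mu_i$ gives the pooled ratio
\begin{equation}
R_{\rm pool}=\frac{\sum_i n_iR_i}{\sum_i n_i}.
\end{equation}
The Poisson error assigned to one cluster is $\sigma_i^2=f(R_i)/n_i$, where $f(R)=R(1+R)$. The usual weighted average $\bar R$ is defined by $\sum_i(R_i-\bar R)/\sigma_i^2=0$. Subtracting $f(\bar R)$ times this sum from $\sum_i n_i(R_i-\bar R)$, and using $f(R_i)-f(\bar R)=(R_i-\bar R)(1+R_i+\bar R)$, we obtain the identity
\begin{equation}
R_{\rm pool}-\bar R=\frac{1}{\sum_i n_i}\sum_i\frac{(R_i-\bar R)^2}{\sigma_i^2}\,(1+R_i+\bar R)\ \ge\ 0 .
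\end{equation}
The weighted average is never the larger of the two. The difference does not shrink as similar clusters are added, because both sums grow in proportion.

We recover effective counts from published errors as $n_i=f(R_i)/\sigma_i^2$. This is approximate, since those errors also contain non-Poisson terms. Table~\ref{tab:counts} lists clusters from Ref.~\cite{Salaris} with HB type below 0.8, the cut used in Ref.~\cite{Ayala}, and $[\mathrm{Fe/H}]<-1.35$ on the Zinn-West scale. They give $\bar R=1.386\pm0.044$, in agreement with the published average for the slightly larger sample of 18. Pooling gives $R_{\rm pool}=2555/1770=1.444$, which is 4\% higher.

\begin{table}[t]
\centering
\begin{tabular}{lccc|lccc}
\hline\hline
Cluster & $R_i$ & $\sigma_i$ & $n_i$ & Cluster & $R_i$ & $\sigma_i$ & $n_i$\\
\hline
IC 4499 & 1.351 & 0.302 & 35 & NGC 5946 & 1.321 & 0.171 & 105\\
NGC 1851 & 1.457 & 0.163 & 135 & NGC 6229 & 1.485 & 0.140 & 188\\
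NGC 2808 & 1.598 & 0.139 & 215 & NGC 6522 & 1.183 & 0.159 & 102\\
NGC 3201 & 1.136 & 0.319 & 24 & NGC 6584 & 1.217 & 0.235 & 49\\
NGC 4147 & 1.767 & 0.408 & 29 & NGC 6934 & 1.621 & 0.218 & 89\\
NGC 4590 & 0.854 & 0.200 & 40 & NGC 6981 & 1.088 & 0.205 & 54\\
NGC 5824 & 1.415 & 0.092 & 404 & NGC 7078 & 1.883 & 0.175 & 177\\
NGC 5904 & 1.199 & 0.146 & 124 & & & & \\
\hline\hline
\end{tabular}
\caption{Measurements from Table 2 of Ref.~\cite{Salaris}, with the effective RGB counts which we infer.}
\label{tab:counts}
\end{table}

The scatter about the pooled value has $\chi^2=25$ for 14 degrees of freedom. Rescaling the fractional error of 0.031 accordingly gives the value 0.042 used in Table~\ref{tab:sys}. Omitting NGC 2808 and NGC 7078, which have long blue tails, gives $R_{\rm pool}=1.363$. If the full 2.6\% correction for helium-rich stars is then applied as well, the result is 4.5\% below our baseline. This case is covered by the last row of Table~\ref{tab:sys}.

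The effect is much larger for the seven Gaia clusters in Table 1 of Ref.~\cite{Troitsky}, for which $\chi^2=45$. Their weighted average is $\bar R=1.24$. With $Y=0.245$, as adopted there, Equation~\eqref{eq:Ayala} converts this to $g_{10}=0.65$, close to the reported best fit. The same entries give $R_{\rm pool}=1438/1004=1.43$, to be compared with a prediction of $1.41$ without axions. The preference for a non-zero coupling therefore comes from the weighting, and these data do not conflict with Equation~\eqref{eq:main}. We have not used them in our limit because of their excess scatter.

\section{Choice of statistic}
\label{app:stat}

We used $R_1$ because it is a standard cluster parameter and makes the limit insensitive to $c$. The choice was made with the data known, so we record the results for the more general statistic $R^pR_2$, with $0\le p\le1/\kappa$.

Add $p$ times Equation~\eqref{eq:Jbound} to $1-p\kappa$ times Equation~\eqref{eq:envelope}. The argument of Section~\ref{sec:results} then gives Equation~\eqref{eq:limit} with $\lambda$ replaced by $p\lambda$, and with
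\begin{equation}
x_*=x_e-p\kappa(x_e-x_2),\qquad
x_0=\frac{1}{\lambda}\left[0.0048+\frac{2}{p}\left(\sqrt{p^2\sigma_R^2+\sigma_2^2}-\sigma_2\right)\right].
\end{equation}
The DHV limit is recovered as $p\to0$, and Equation~\eqref{eq:free} at $p=1/\kappa$. For $p=0.5$, $1$, $1.5$ and $2$, the weakest limits on $g_{10}$ over all $c\ge0$ are $0.44$, $0.405$, $0.43$ and $0.46$. Thus $p=1$ is close to the best choice when $c$ is unknown. Most of this variation comes from the extremes $c=0$ and $c\to\infty$. For the illustrative value $c=0.5$, all four choices give limits between $0.39$ and $0.41$.

\begin{thebibliography}{99}

\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. \textbf{38} (1977) 1440; S.~Weinberg, Phys. Rev. Lett. \textbf{40} (1978) 223; F.~Wilczek, Phys. Rev. Lett. \textbf{40} (1978) 279.

\bibitem{RD} G.~G.~Raffelt and D.~S.~P.~Dearborn, Phys. Rev. D \textbf{36} (1987) 2211.

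\bibitem{Buzzoni} A.~Buzzoni et al., Astron. Astrophys. \textbf{128} (1983) 94.

\bibitem{Ayala} A.~Ayala, I.~Dom\'inguez, M.~Giannotti, A.~Mirizzi and O.~Straniero, Phys. Rev. Lett. \textbf{113} (2014) 191302, arXiv:1406.6053.

\bibitem{DHV} M.~J.~Dolan, F.~J.~Hiskens and R.~R.~Volkas, JCAP \textbf{10} (2022) 096, arXiv:2207.03102.

\bibitem{Constantino} T.~Constantino, S.~W.~Campbell, J.~C.~Lattanzio and A.~van Duijneveldt, Mon. Not. Roy. Astron. Soc. \textbf{456} (2016) 3866, arXiv:1512.04845.

\bibitem{CaputoRaffelt} A.~Caputo and G.~Raffelt, arXiv:2401.13728.

\bibitem{Review} P.~Carenza, M.~Giannotti, J.~Isern, A.~Mirizzi and O.~Straniero, arXiv:2411.02492.

\bibitem{CAST} K.~Altenm\"uller et al. (CAST), arXiv:2406.16840.

\bibitem{Bfield} D.~Noordhuis et al., Phys. Rev. Lett. \textbf{131} (2023) 111004; J.~Ruz et al., arXiv:2407.03828.

\bibitem{Langhoff} K.~Langhoff, N.~J.~Outmezguine and N.~L.~Rodd, arXiv:2209.06216.

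\bibitem{TRGB} G.~A.~Gontcharov, A.~M.~Kudashov, O.~S.~Ryutina and S.~V.~Troitsky, arXiv:2608.04801; T.~Levasseur, O.~Straniero and A.~Caputo, arXiv:2609.08504.

\bibitem{MCP} D.~F.~G.~Fiorillo, G.~Lucente, J.~Sakstein and E.~Vitagliano, arXiv:2605.30422.

\bibitem{Troitsky} S.~V.~Troitsky, arXiv:2410.02266, as revised in November 2026.

\bibitem{Caputo89} F.~Caputo et al., Astrophys. J. \textbf{340} (1989) 241.

\bibitem{Cassisi01} S.~Cassisi et al., Astron. Astrophys. \textbf{366} (2001) 578, arXiv:astro-ph/0112111.

\bibitem{RB} A.~Renzini and A.~Buzzoni, in \textit{Spectral Evolution of Galaxies}, Reidel (1986), p.~195.

\bibitem{Bossini} D.~Bossini et al., Mon. Not. Roy. Astron. Soc. \textbf{453} (2015) 2290, arXiv:1507.07797.

\bibitem{Carenza} P.~Carenza et al., Phys. Lett. B \textbf{809} (2020) 135709, arXiv:2004.08399.

\bibitem{Salaris} M.~Salaris, M.~Riello, S.~Cassisi and G.~Piotto, Astron. Astrophys. \textbf{420} (2004) 911, arXiv:astro-ph/0403600.

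\bibitem{Aver13} E.~Aver, K.~A.~Olive, R.~L.~Porter and E.~D.~Skillman, JCAP \textbf{11} (2013) 017, arXiv:1309.0047.

\bibitem{Aver26} E.~Aver et al., arXiv:2601.22238.

\bibitem{Humphrey} P.~J.~Humphrey, W.~Liu and D.~A.~Buote, Astrophys. J. \textbf{693} (2009) 822.

\end{thebibliography}
\end{document}
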